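\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\rG}{\mathrel{G}}
\newcommand{\rH}{\mathrel{H}}
\newcommand{\rK}{\mathrel{K}}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\nw}{nw}
\DeclareMathOperator{\we}{w}
\DeclareMathOperator{\den}{d}
\DeclareMathOperator{\pind}{pd}
\DeclareMathOperator{\cf}{cf}

\title{Weak Separation versus Net Weight}
\author{Claude}
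\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is {\em weakly separated} if it has a neighborhood assignment $U$
such that no two distinct points satisfy both $x\in U(y)$ and $y\in U(x)$.
The supremum $\R(X)$ of the sizes of the weakly separated subspaces of $X$
is a lower bound for the net weight $\nw(X)$.

We prove in ZFC that there is a 0-dimensional Hausdorff semimetrizable,
hence first countable, space $X$ with $\R(X^\omega)=\omega<\nw(X)$.
Thus no consistent extension of ZFC, in particular not PFA, can make any
of the following conditions sufficient for a regular space $X$ to have a
countable network:
\begin{enumerate}[(1)]
\item $X$ has no uncountable weakly separated subspace;
\item $X^\omega$ is hereditarily separable and hereditarily Lindel\"of;
\item $X$ is Lindel\"of and semimetrizable.
\end{enumerate}
This settles problems going back to Arhangel'skii, Tkachenko and Gruenhage.
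We also obtain, in ZFC, a locally convex space $L$ with
$\R(L^\omega)=\omega<\nw(L)$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A space $Y$ is {\em weakly separated} if there is a neighborhood assignment
$U:Y\to\tau_Y$ such that $x\in U(y)$ and $y\in U(x)$ together imply $x=y$.
For a space $X$ we put
\[
\R(X)=\omega+\sup\{|Y|: Y\subs X \text{ is weakly separated}\}.
\]
\end{definition}

Left separated and right separated spaces are weakly separated, and so is
the Sorgenfrey line. Hence $\R(X)$ bounds both the hereditary density and
the hereditary Lindel\"of number of $X$, and
\[
\pind(X)\le\den(X)\le\R(X)\le\nw(X)\le\we(X).
\]
Here $\pind(X)$ is the pinning down number of \cite{BR} and \cite{JSS16}.

Juh\'asz, Soukup and Szentmikl\'ossy show in \cite{JSS16} that
$\R(X)\le 2^{\pind(X)}$ if $X$ is regular and {\em neat}, i.e.\ all its
non-empty open sets have the same size. They view this as evidence for the
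same bound on the weight, because $\R(X)$ tends to be close to $\we(X)$.
How close it is, in other words whether neighborhood assignments can detect
that a space has no small network, is an old question of Tkachenko
\cite{Tk}. Its central case is the countable one: does a regular space
without a countable network have an uncountable weakly separated subspace,
at least in some power?

Non-regular counterexamples exist in ZFC by \cite{HJ}. So do regular spaces
with $\R(X)<\nw(X)$, if $\R(X)$ is not required to be countable; see
\cite{To} and \cite{JSS94}. For regular spaces in the countable case, the
closest earlier results are these.

\begin{itemize}
\item Under CH, a regular space without a countable network can be
Lindel\"of and semimetrizable (Berney \cite{Be}), or have a hereditarily
Lindel\"of countable power (Michael \cite{Mi}). Burke and Davis \cite{BD}
obtained an example of the first kind from $\bb=\omega_1$.

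\smallskip
\item It is consistent with Martin's axiom that there is a regular $X$ with
$\nw(X)>\omega$ such that $X^\omega$ is hereditarily separable and
hereditarily Lindel\"of (Ciesielski \cite{Ci}).

\smallskip
\item CH yields a first countable 0-dimensional $X$ with
$\R(X)=\omega<\nw(X)$, and one with $\R(X^\omega)=\omega<\nw(X)$ can be
forced (Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS94}).

\smallskip
\item In the opposite direction, PFA implies that a {\em cometrizable}
space $X$ has a countable network if $\R(X)=\omega$, or if $X^\omega$ is
hereditarily separable and hereditarily Lindel\"of, or if $X$ is Lindel\"of
and semimetrizable (Gruenhage \cite{Gr}).
\end{itemize}

This left the following problems; see \cite{Gr}, \cite{GM}, \cite{JSS94}
and \cite{To}. The last one goes back to Arhangel'skii \cite{Ar66}.

\begin{itemize}
\item Is it consistent that $\R(X)=\omega$, or at least
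$\R(X^\omega)=\omega$, implies $\nw(X)=\omega$ for regular $X$? What if
$X$ is first countable?
\item Is it consistent, say under PFA, that a regular space has a countable
network whenever its countable power is hereditarily separable and
hereditarily Lindel\"of?
\item Is it consistent that all regular Lindel\"of semimetrizable spaces
have countable networks?
\end{itemize}

Recall that $X$ is {\em semimetrizable} if there is a symmetric function
$\varrho:X^2\to[0,\infty)$, vanishing exactly on the diagonal, such that
the $\varrho$-balls about any point form a neighborhood base at that point.
Such a space is first countable. Our main result answers all these problems
in the negative.

\begin{theorem}\label{tm:main}
There is, in ZFC, a 0-dimensional Hausdorff semimetrizable space $X$ such
that
\[
\R(X^\omega)=\omega<\nw(X).
\]
\end{theorem}

We call a space with these properties an {\em $\R$-example}. In section
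\ref{sc:prel} we reduce the construction of an $\R$-example to that of a
graph. In section \ref{sc:b} we construct the graph, distinguishing cases
according to the bounding number $\bb$. The main case is $\bb=\omega_2$,
which holds under PFA. There Gruenhage's theorem rules out the usual method
of refining a metric topology by metrically closed neighborhoods. We get
around it by deleting edges from a graph by recursion, in a way that forces
a chain condition and still leaves the neighborhoods clopen.

In the last section we draw some consequences, among them the following.

\begin{theorem}\label{tm:lcs}
There is, in ZFC, a Hausdorff locally convex space $L$ with
$\R(L^\omega)=\omega<\nw(L)$.
\end{theorem}

\section{Preliminary results}\label{sc:prel}

We use $\le$ for the pointwise order of $\baire$, and $\le^*$ and $<^*$ for
the eventual orders. Boundedness in $\baire$ refers to $\le^*$. The least
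size $\bb$ of an unbounded set is an uncountable regular cardinal, and there
is an unbounded $<^*$-increasing sequence of length $\bb$.

\begin{lemma}\label{lm:split}
If $F\subs\baire$ is unbounded then there are $k<\omega$ and
$t\in{}^k\omega$ such that $\{f(k): f\in F,\ f\rest k=t\}$ is infinite.
\end{lemma}

\begin{proof}
Let $k$ be least such that $\{f(k):f\in F\}$ is infinite. There are only
finitely many restrictions $f\rest k$ with $f\in F$, so one of them works.
\end{proof}

A {\em graph} on a set $X$ is a symmetric irreflexive relation $G$ on $X$.
A set is {\em independent} if it spans no edge, and $G$ is {\em countably
chromatic} if $X$ is a countable union of independent sets.

\begin{definition}
A graph $G$ on $X$ is {\em powerfully ccc} if for every $0<r<\omega$ and
every sequence $\langle x^\xi:\xi<\omega_1\rangle$ in $X^r$ there are
$\xi\ne\eta$ such that $x^\xi_j\rG x^\eta_j$ holds for no $j<r$.
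\end{definition}

The graphs from which we can build spaces arise as follows.

\begin{definition}\label{df:frame}
A {\em frame} on a non-zero ordinal $X$ consists of the following objects.
\begin{enumerate}[(i)]
\item An injection $x\mapsto x^*$ of $X$ into ${}^\omega C$, where $C$ is
countable. For $x\ne y$ we let $x\wedge y$ be the least $k$ with
$x^*(k)\ne y^*(k)$, and we put $x\wedge x=\omega$.
\item A graph $H$ on $X$ such that for any $x\ne y$ there is $m<\omega$ with
\[
x'\wedge x\ge m\ \Longrightarrow\ (x'\rH y\iff x\rH y).
\]
\item Maps $e_n:X\to X$ for $n<\omega$ such that $e_n(0)=0$, and $e_n(x)<x$
if $x>0$.
\end{enumerate}
The {\em pruned graph} $G$ of the frame is defined by
\begin{equation}\label{eq:G}
x\rG y\iff x\rH y \text{ and there is no } n<x\wedge y
\text{ with } e_n(x)\rG e_n(y).
\end{equation}
\end{definition}

If $x\ne y$ then $\max\{e_n(x),e_n(y)\}<\max\{x,y\}$. So \eqref{eq:G} is a
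legitimate recursion on $\max\{x,y\}$, and it defines a graph $G\subs H$.

\begin{theorem}\label{tm:frame}
If the pruned graph $G$ of a frame on $X$ is powerfully ccc and is not
countably chromatic, then some topology makes $X$ an $\R$-example.
\end{theorem}

\begin{proof}
Let $E$ be the set of all finite compositions of the maps $e_n$, including
the identity. Write $E$ as an increasing union of finite sets $E_m$, with
the identity in $E_0$. For $x\in X$ and $m<\omega$ let $U_m(x)$ be the set
of those $y\in X$ for which
\[
u(x)\wedge u(y)\ge m\ \text{ and }\ \neg\,\big(u(x)\rG u(y)\big)
\quad\text{for all } u\in E_m .
\]
These sets decrease with $m$ and their intersection is $\{x\}$. Moreover,
$y\in U_m(x)$ iff $x\in U_m(y)$. Given $u\in E$ and $m<\omega$, all
sufficiently large $m'$ satisfy $\{v\circ u:v\in E_m\}\subs E_{m'}$ and
$m'\ge m$, and hence
\begin{equation}\label{eq:cont}
u[U_{m'}(x)]\subs U_m(u(x))\quad\text{for all } x\in X.
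\end{equation}

\begin{claim}\label{cl:local}
For any $x,y\in X$ there is $m<\omega$ such that $x'\rG y\iff x\rG y$ for
all $x'\in U_m(x)$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\max\{x,y\}$. If $x=y$ then $m=0$ works. Otherwise let
$k=x\wedge y$. If $m$ is large enough then every $x'\in U_m(x)$ satisfies
\begin{itemize}
\item $x'\wedge y=k$;
\item $x'\rH y\iff x\rH y$;
\item $e_n(x')\rG e_n(y)\iff e_n(x)\rG e_n(y)$ for each $n<k$.
\end{itemize}
For the last item we use \eqref{eq:cont} and the inductive hypothesis for
the $k$ pairs $e_n(x),e_n(y)$. Now apply \eqref{eq:G}.
\end{proof}

Call $O\subs X$ open if for each $x\in O$ there is $m$ with
$U_m(x)\subs O$. This defines a topology. Fix $x,y\in X$ and $m<\omega$. By
\eqref{eq:cont} and Claim \ref{cl:local}, there is $m'$ such that, for
every $u\in E_m$, the truth values of
\[
u(x')\wedge u(y)\ge m\quad\text{and}\quad u(x')\rG u(y)
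\]
are constant for $x'\in U_{m'}(x)$. So $U_{m'}(x)$ is either contained in
$U_m(y)$ or disjoint from it. It follows that $U_m(y)$ is clopen. Thus
$\{U_m(y):m<\omega\}$ is a clopen neighborhood base at $y$, and $X$ is
0-dimensional and Hausdorff.

Put $\varrho(x,x)=0$, and for $x\ne y$ put $\varrho(x,y)=2^{-m}$, where $m$
is least with $y\notin U_m(x)$. Then $\varrho$ is symmetric and
$U_m(x)=\{y:\varrho(x,y)<2^{-m}\}$, so $X$ is semimetrizable.

If $\mc N$ is a network for $X$ then the sets
$\{x\in N: N\subs U_0(x)\}$, for $N\in\mc N$, are $G$-independent and cover
$X$. Hence $\nw(X)>\omega$.

Finally, let $z^\xi\in X^\omega$ and a neighborhood $W_\xi$ of $z^\xi$ be
given for each $\xi<\omega_1$. After shrinking the neighborhoods and passing
to an uncountable set of indices, we may assume that for a fixed $m>0$
\[
W_\xi=\{z\in X^\omega: z_i\in U_m(z^\xi_i)\text{ for all } i<m\},
\]
and that $u(z^\xi_i)^*\rest m$ does not depend on $\xi$ for $u\in E_m$ and
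$i<m$. Since $G$ is powerfully ccc, there are $\xi\ne\eta$ such that
$u(z^\xi_i)\rG u(z^\eta_i)$ fails for all these $u$ and $i$. Then
$z^\xi\in W_\eta$ and $z^\eta\in W_\xi$. This proves $\R(X^\omega)=\omega$.
\end{proof}

Our first application needs no pruning. Let $C$ be countable and discrete.
A graph on a set $Z\subs{}^\omega C$ is {\em open} if it is an open subset
of $Z^2$.

\begin{corollary}\label{co:open}
If some open graph $K$ on a set $Z\subs{}^\omega C$ is powerfully ccc and
is not countably chromatic, then there is an $\R$-example.
\end{corollary}

\begin{proof}
Identify $X=Z\times\baire$ with an ordinal, and let every $e_n$ be
constantly $0$. Put $\langle z,f\rangle^*(k)=\langle z(k),f(k)\rangle$. For
distinct $x=\langle z,f\rangle$ and $y=\langle z',f'\rangle$ let
$k=x\wedge y$ and $n=\max\{f(k),f'(k)\}$. We declare $x\rH y$ iff every
point of $Z$ extending $z\rest n$ is $K$-adjacent to every point of $Z$
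extending $z'\rest n$. This is a frame, and its pruned graph is $H$. As
$x\rH y$ implies $z\rK z'$, the graph $H$ is powerfully ccc.

Let $X=\bigcup_{i<\omega}A_i$. For each $z\in Z$ there is $i$ such that
$\{f:\langle z,f\rangle\in A_i\}$ is unbounded. Choose $k$ and $t$ for this
set by Lemma \ref{lm:split}. Since $K$ is not countably chromatic, there
are $z\rK z'$ with the same $i$, $k$ and $t$, and with
$z\rest k=z'\rest k$. We can pick $x=\langle z,f\rangle$ and
$y=\langle z',f'\rangle$ in $A_i$ such that $f\rest k=f'\rest k=t$, while
$f(k)$ and $f'(k)$ are distinct and as large as we like. Then
$x\wedge y=k$, and for large enough values we have $x\rH y$ because $K$ is
open. So $H$ is not countably chromatic, and Theorem \ref{tm:frame}
applies.
\end{proof}

\section{Weak separation and the bounding number}\label{sc:b}

By a {\em box} we mean a pair $q=\langle a,b\rangle$ of elements of
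$\baire$. We identify it with the function $q(n)=\langle a(n),b(n)\rangle$.
The box is {\em proper} if $a\le b$, and it {\em traps} $g\in\baire$ if
$a\le^* g\le^* b$. A number $n$ {\em separates} the boxes
$\langle a,b\rangle$ and $\langle a',b'\rangle$ if
\[
b(n)<a'(n)\quad\text{or}\quad b'(n)<a(n).
\]
Note that two proper boxes which agree at $n$ are not separated by $n$.

Let $\langle g_\alpha:\alpha<\beta\rangle$ be a $<^*$-increasing sequence
of limit length. We write $Z_\beta$ for the set of proper boxes that trap
$g_\alpha$ for all sufficiently large $\alpha<\beta$. Two members of
$Z_\beta$ are adjacent in the graph $K_\beta$ if some number separates
them. This is an open graph on $Z_\beta\subs{}^\omega(\omega\times\omega)$.

The next lemma adapts familiar arguments about gaps. Graphs like $K_\beta$
underlie Kunen's work on indestructible gaps and Todor\v cevi\'c's proof in
\cite{To} that the open coloring axiom implies $\bb=\omega_2$. Part (a)
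uses Rothberger's argument relating $\bb$ to gaps with a countable side.

\begin{lemma}\label{lm:gap}
Assume that $\omega<\cf(\beta)<\bb$.
\begin{enumerate}[(a)]
\item $K_\beta$ is not countably chromatic.
\item If $\cf(\beta)>\omega_1$ then $K_\beta$ is powerfully ccc.
\item If $K_\beta$ is not powerfully ccc then it has an uncountable
complete subgraph.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a cofinal subsequence does not change $Z_\beta$, so we may
assume that $\beta=\cf(\beta)$.

(a) Suppose that $Z_\beta$ is the union of the non-empty independent sets
$Y_i$, $i<\omega$. Put $d_i(n)=\min\{b(n):\langle a,b\rangle\in Y_i\}$. By
independence, $a\le d_i\le b$ for all $\langle a,b\rangle\in Y_i$. Let $D$
be the set of those $d_i$ that are $\le^*$-upper bounds of our sequence. As
$\cf(\beta)>\omega$, there is $\gamma<\beta$ such that $g_\gamma\le^* d_i$
implies $d_i\in D$. If $b$ is any upper bound of the sequence then the box
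$\langle\min(g_\gamma,b),b\rangle$ belongs to $Z_\beta$. Consequently,
\begin{equation}\label{eq:coinitial}
\text{for every upper bound $b$ there is $d\in D$ with $d\le b$.}
\end{equation}

Upper bounds exist because $\beta<\bb$. So $D\ne\emptyset$, and we may
write $D=\{h_i:i<\omega\}$. For $\alpha<\beta$ we have
$g_\alpha<^*g_{\alpha+1}\le^*h_i$. Choose $\varphi_\alpha\in\baire$ such
that $g_\alpha(n)<h_i(n)$ whenever $n\ge\varphi_\alpha(i)$. Take $\varphi$
with $\varphi_\alpha\le^*\varphi$ for all $\alpha<\beta$, and put
\[
h(n)=\min\{h_i(n): i=0\text{ or }\varphi(i)\le n\}.
\]
Then $h\le^*h_i$ for all $i$. Also $g_\alpha<^*h$ for all $\alpha$, since
only finitely many $i$ satisfy $\varphi_\alpha(i)>\varphi(i)$. Therefore
$b=\max(h-1,0)$ is an upper bound with $b<^*h_i$ for all $i$. This
contradicts \eqref{eq:coinitial}.

(b) Given $\omega_1$ many $r$-tuples from $Z_\beta$, fix $\alpha<\beta$
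such that all the boxes occurring in them trap $g_\alpha$. For each of
these boxes $\langle a,b\rangle$ choose a finite modification $h$ of
$g_\alpha$ with $a\le h\le b$. Two of the tuples receive the same
modifications in all coordinates, and boxes with the same $h$ are not
adjacent.

(c) Let $\langle\langle a^\xi_j,b^\xi_j\rangle:j<r\rangle$, for
$\xi<\omega_1$, witness that $K_\beta$ is not powerfully ccc. Put
$a^\xi=\max_j a^\xi_j$ and $b^\xi=\min_j b^\xi_j$. The box
$\langle a^\xi,b^\xi\rangle$ traps $g_\alpha$ for all large $\alpha$, so
$a^\xi\le^*b^\xi$. Passing to an uncountable set of indices, we find $m$
such that $a^\xi(n)\le b^\xi(n)$ for all $\xi$ and all $n\ge m$, and such
that $a^\xi_j\rest m$ and $b^\xi_j\rest m$ do not depend on $\xi$.

If $\xi\ne\eta$ then some $n$ separates $\langle a^\xi_j,b^\xi_j\rangle$
and $\langle a^\eta_j,b^\eta_j\rangle$ for some $j$. Necessarily $n\ge m$,
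and $n$ also separates $\langle a^\xi,b^\xi\rangle$ and
$\langle a^\eta,b^\eta\rangle$. Changing all values below $m$ to $0$, we
obtain uncountably many pairwise adjacent members of $Z_\beta$.
\end{proof}

So each $\beta$ of cofinality $\omega_1<\bb$ either gives an $\R$-example
at once, by Corollary \ref{co:open}, or gives a large complete subgraph.
Our main construction makes use of these complete subgraphs.

\begin{theorem}\label{tm:construction}
Assume that $\kappa=\bb\le\omega_2$, and let
$\langle g_\alpha:\alpha<\kappa\rangle$ be $<^*$-increasing and unbounded.
If $K_\beta$ has an uncountable complete subgraph for every $\beta<\kappa$
of cofinality $\omega_1$, then there is an $\R$-example of size $\kappa$.
\end{theorem}

For $\kappa=\omega_1$ the assumption on the graphs $K_\beta$ is vacuous.

\begin{proof}
For each $\beta<\kappa$ of cofinality $\omega_1$ fix pairwise adjacent
boxes $p^\beta_\xi\in Z_\beta$, $\xi<\omega_1$. Fix also ordinals
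$\tau(\beta,\xi)<\beta$ such that
\begin{equation}\label{eq:tau}
p^\beta_\xi\text{ traps } g_\alpha\text{ whenever }
\tau(\beta,\xi)\le\alpha<\beta .
\end{equation}

Call a countable set $S\subs\kappa$ {\em suitable} if $S\cap\omega_1$ is a
non-zero ordinal, and $S\cap\beta$ is cofinal in $\beta$ for every
$\beta\in S$ with $\cf(\beta)\le\omega$. Let $\vartheta$ be a large regular
cardinal. Then $M\cap\kappa$ is suitable for every countable
$M\prec H_\vartheta$.

We need a family $\mc S$ of $\kappa$ many suitable sets such that
\begin{equation}\label{eq:stat}
\begin{gathered}
\text{each element of $H_\vartheta$ belongs to a countable}\\
M\prec H_\vartheta\text{ with } M\cap\kappa\in\mc S.
\end{gathered}
\end{equation}
Its existence is a standard fact due to Baumgartner, and we recall the
proof. If $\kappa=\omega_1$, take the non-zero countable ordinals. If
$\kappa=\omega_2$, write each $\gamma\in[\omega_1,\omega_2)$ as the union
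of a continuous increasing $\omega_1$-chain of countable sets, and let
$\mc S$ consist of the suitable members of these chains. To check
\eqref{eq:stat}, take a continuous increasing chain
$\langle M_\xi:\xi<\omega_1\rangle$ of countable elementary submodels that
contain the given element and whose union $N$ includes $\omega_1$. Then
$N\cap\omega_2$ is an ordinal $\gamma$. For club many $\xi$, the set
$M_\xi\cap\omega_2$ lies on the chain chosen for $\gamma$.

We may assume that $\{0\}\in\mc S$. Assign a set $S(y)\in\mc S$ to each
$y<\kappa$ in such a way that $S(0)=\{0\}$, that $S(y)\subs y$ for $y>0$,
and that
\begin{equation}\label{eq:often}
\{y<\kappa:S(y)=S\}\text{ is cofinal in $\kappa$ for each } S\in\mc S .
\end{equation}
To do so, split $\kappa$ into cofinal sets indexed by $\mc S$. A point $y$
of the set with index $S$ receives $S$ if $S\subs y$, and $\{0\}$
otherwise.

\medskip
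We now define a frame on $X=\kappa$. Fix an enumeration in type $\omega$ of
each member of $\mc S$, repetitions allowed, and let $e_n(y)$ be the $n$th
term in the enumeration of $S(y)$. These maps satisfy Definition
\ref{df:frame}(iii).

Next we attach boxes $q_l(y)$, $l<\omega$, to each $y<\kappa$. Write
$S=S(y)$ and $\delta=S\cap\omega_1$. We put
\begin{equation}\label{eq:top}
q_0(y)=\langle g_{\sup S},\,g_y\rangle .
\end{equation}
If $\beta=e_n(y)$ has cofinality $\omega_1$ then we put
\begin{align}
q_{2n+1}(y)&=p^\beta_\delta,\label{eq:tail}\\
q_{2n+2}(y)&=\langle g_{\sup(S\cap\beta)},\,g_{\tau(\beta,\delta)}\rangle .
\label{eq:mid}
\end{align}
For all other $n$ we let $q_{2n+1}(y)=q_{2n+2}(y)=q_0(y)$.

Define
\[
y^*(k)=\langle q_l(y)(n): l,n\le k\rangle .
\]
Since $y^*(k)$ records $g_y(k)$, the map $y\mapsto y^*$ is injective.
Finally, for $x\ne y$ and $k=x\wedge y$ we declare $x\rH y$ iff
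\begin{equation}\label{eq:H}
\begin{gathered}
\text{for each $l<k$, the boxes $q_l(x)$ and $q_l(y)$ are separated}\\
\text{by some $n$ with } k\le n\le\max\{g_x(k),g_y(k)\}.
\end{gathered}
\end{equation}
Any $m>\max\{k,g_x(k),g_y(k)\}$ is as required in Definition
\ref{df:frame}(ii). So we have a frame. Let $G$ be its pruned graph.

\begin{claim}\label{cl:free}
For each $w<\kappa$, the set $\{y<\kappa: w<y \text{ and } w\notin S(y)\}$
is a countable union of $H$-independent sets.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $y$ belong to this set and write $S=S(y)$. We first show that some
$q_l(y)$ traps $g_w$. If $w\ge\sup S$ then $q_0(y)$ does. Otherwise let
$\beta$ be the least element of $S$ above $w$, say $\beta=e_n(y)$. Then
$S\cap\beta\subs w$, so $S\cap\beta$ is not cofinal in $\beta$. As $S$ is
suitable and $\beta<\omega_2$, we get $\cf(\beta)=\omega_1$. If
$w\ge\tau(\beta,S\cap\omega_1)$ then $q_{2n+1}(y)$ traps $g_w$ by
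\eqref{eq:tau}. If not, then $q_{2n+2}(y)$ traps $g_w$, because
$\sup(S\cap\beta)\le w$.

We can therefore choose $l<m<\omega$ such that $q_l(y)=\langle a,b\rangle$
satisfies $a(n)\le g_w(n)\le b(n)$ for all $n\ge m$. There are only
countably many triples $\langle l,m,y^*\rest m\rangle$. If $x\ne y$ have
the same triple, then $k=x\wedge y\ge m>l$, and no $n\ge k$ separates
$q_l(x)$ and $q_l(y)$. So $x\rH y$ fails.
\end{proof}

\begin{claim}\label{cl:ccc}
$G$ is powerfully ccc.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\langle x^\xi:\xi<\omega_1\rangle$ be a sequence in $X^r$. By passing
to an uncountable subsequence we may assume that each coordinate is either
constant or strictly increasing. We pass to further subsequences, once for
each $j<r$, to arrange that one of the following holds.
\begin{enumerate}[(I)]
\item The set $\{x^\xi_j:\xi<\omega_1\}$ is $G$-independent.
\item $x^\xi_j\in S(x^\eta_j)$ whenever $\xi<\eta<\omega_1$.
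\end{enumerate}
A constant coordinate satisfies (I). Suppose that coordinate $j$ is
increasing. If for some $\xi$ there are uncountably many $\eta>\xi$ with
$x^\xi_j\notin S(x^\eta_j)$, then Claim \ref{cl:free} with $w=x^\xi_j$
gives an uncountable subsequence satisfying (I). Otherwise each $\xi$ has
only countably many such $\eta$, and a recursion of length $\omega_1$ gives
a subsequence satisfying (II). Both properties persist in subsequences.

Now split $\omega_1$ into disjoint blocks of size $r+1$. Consider a block
$\xi_0<\dots<\xi_r$. For each $j$ satisfying (II) and all $s<t\le r$,
choose $n(j,s,t)<\omega$ with
\[
e_{n(j,s,t)}\big(x^{\xi_t}_j\big)=x^{\xi_s}_j ,
\]
and let $m$ exceed all these numbers. The {\em type} of the block consists
of these numbers, of $m$, and of the sequences $(x^{\xi_t}_j)^*\rest m$ for
$j<r$ and $t\le r$. There are countably many types, so two different blocks
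$\xi_0<\dots<\xi_r$ and $\eta_0<\dots<\eta_r$ have the same type.

For each $j<r$ there is at most one $t\le r$ with
$x^{\xi_t}_j\rG x^{\eta_t}_j$. This is clear if $j$ satisfies (I). Suppose
that $j$ satisfies (II), that $x^{\xi_t}_j\rG x^{\eta_t}_j$, and that
$s<t$. Then $n=n(j,s,t)<m\le x^{\xi_t}_j\wedge x^{\eta_t}_j$. By
\eqref{eq:G}, the points
\[
e_n\big(x^{\xi_t}_j\big)=x^{\xi_s}_j\quad\text{and}\quad
e_n\big(x^{\eta_t}_j\big)=x^{\eta_s}_j
\]
are not $G$-adjacent, as asserted.

There are $r$ coordinates and $r+1$ values of $t$. So for some $t$ we have
$x^{\xi_t}_j\rG x^{\eta_t}_j$ for no $j<r$.
\end{proof}

\begin{claim}\label{cl:chrom}
$G$ is not countably chromatic.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\kappa=\bigcup_{i<\omega}A_i$. By \eqref{eq:stat}, there is a
countable $M\prec H_\vartheta$ with $S=M\cap\kappa\in\mc S$ that contains
$\langle A_i:i<\omega\rangle$, the frame, and all the sequences and
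functions used to define it. Put $\delta=S\cap\omega_1$, and let
$\langle s_n:n<\omega\rangle$ be the fixed enumeration of $S$.

By \eqref{eq:often}, there is $i$ such that $\{y\in A_i:S(y)=S\}$ is
cofinal in $\kappa$. The corresponding functions $g_y$ form an unbounded
set. Lemma \ref{lm:split} gives $k<\omega$ and $t\in{}^k\omega$ such that
$g_y(k)$ takes infinitely many values on
\[
B=\{y\in A_i: S(y)=S\text{ and } g_y\rest k=t\}.
\]
All $y\in B$ have the same sequence $c=y^*\rest k$, and they all satisfy
$e_n(y)=s_n$. The objects $A_i$, $c$ and $\langle s_n:n<k\rangle$ belong to
$M$. By elementarity there is $x\in A_i\cap M$ such that
\begin{equation}\label{eq:copy}
x^*\rest k=c\quad\text{and}\quad e_n(x)=s_n\text{ for all } n<k .
\end{equation}
The ordinal $\delta'=S(x)\cap\omega_1$ belongs to $M$, so $\delta'<\delta$.

We show that for each $l<k$ there is a number $n_l\ge k$ that separates
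$q_l(x)$ and $q_l(y)$ for {\em all} $y\in B$. By \eqref{eq:copy}, these two
boxes are given by the same one of the formulas
\eqref{eq:top}--\eqref{eq:mid}, and in the last two cases with the same
$\beta\in S$.

\smallskip
\noindent{\bf Case 1.} They are given by \eqref{eq:top}.

The upper function of $q_l(x)$ is $g_x$, and the lower function of $q_l(y)$
is $g_{\sup S}$. As $x+1\in S$, we have $g_x<^*g_{\sup S}$. So any
sufficiently large $n_l$ works.

\smallskip
\noindent{\bf Case 2.} They are given by \eqref{eq:tail}.

The boxes are $p^\beta_{\delta'}$ and $p^\beta_\delta$, so some $n_l$
separates them. They are proper, and they agree below $k$ because $l<k$ and
$x^*\rest k=y^*\rest k$. Hence $n_l\ge k$.

\smallskip
\noindent{\bf Case 3.} They are given by \eqref{eq:mid}.

The upper function of $q_l(x)$ is $g_{\tau(\beta,\delta')}$, and the lower
function of $q_l(y)$ is $g_{\sup(S\cap\beta)}$. Since $\beta,\delta'\in M$,
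we have $\tau(\beta,\delta')+1\in S\cap\beta$. Thus
$g_{\tau(\beta,\delta')}<^*g_{\sup(S\cap\beta)}$, and again any
sufficiently large $n_l$ works.

\smallskip
Now choose $y\in B$ such that $g_y(k)$ exceeds $g_x(k)$ and all the $n_l$.
Then $x\wedge y=k$, and $x\rH y$ by \eqref{eq:H}. For $n<k$ the points
$e_n(x)$ and $e_n(y)$ are equal, hence not adjacent. So $x\rG y$ by
\eqref{eq:G}, and $A_i$ is not independent.
\end{proof}

Claims \ref{cl:ccc} and \ref{cl:chrom} allow us to apply Theorem
\ref{tm:frame}, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Fix an unbounded $<^*$-increasing sequence
$\langle g_\alpha:\alpha<\bb\rangle$. Suppose first that $K_\beta$ is
powerfully ccc for some $\beta<\bb$ of uncountable cofinality. Then Lemma
\ref{lm:gap}(a) and Corollary \ref{co:open} give an $\R$-example.

Suppose now that there is no such $\beta$. Then $\bb\le\omega_2$, since
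otherwise $\beta=\omega_2$ would be one by Lemma \ref{lm:gap}(b). By Lemma
\ref{lm:gap}(c), the graph $K_\beta$ has an uncountable complete subgraph
for every $\beta<\bb$ of cofinality $\omega_1$. So Theorem
\ref{tm:construction} gives an $\R$-example.
\end{proof}

\section{Consequences involving the net weight}

We first spell out the answers to the problems in the introduction. The
example can also be taken neat, as in the setting of \cite{JSS16}.

\begin{corollary}\label{co:all}
There is a neat 0-dimensional Hausdorff semimetrizable space $X$ without a
countable network such that $\R(X^\omega)=\omega$. In particular,
$X^\omega$ is hereditarily separable and hereditarily Lindel\"of, and it
contains no copy of an uncountable subspace of the Sorgenfrey line.
\end{corollary}

\begin{proof}
Let $Y$ be an $\R$-example, and let $O$ be the union of its open subspaces
of countable net weight. As $Y$ is hereditarily Lindel\"of, $O$ has a
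countable network, so $F=Y\setm O\ne\emptyset$. If $V$ is open in $Y$ and
$V\cap F$ has a countable network, then so does $V$, and hence
$V\cap F=\emptyset$. We may therefore take for $X$ a non-empty relatively
open subset of $F$ of least size. The second assertion follows because left
separated spaces, right separated spaces and subspaces of the Sorgenfrey
line are weakly separated.
\end{proof}

Next we show that adding the function space $C_p(X)$ as a factor does not
help to detect the net weight either. The proof is in the spirit of the
duality theorems of Zenor and Velichko; see \cite{Ar92}.

\begin{theorem}\label{tm:cp}
If $X$ is a Tychonov space with $\R(X^\omega)=\omega$ then
\[
\R\big((X\times C_p(X))^\omega\big)=\omega .
\]
\end{theorem}

\begin{proof}
Among $\omega_1$ basic open sets of a countable product, uncountably many
depend on the same finite set of coordinates. So it suffices to consider
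points $\langle x^\xi,f^\xi\rangle\in X^n\times C_p(X)^n$, for
$\xi<\omega_1$, with neighborhoods $W_\xi\times O_\xi$. We may assume that
there are $r<\omega$, $\varepsilon>0$ and $z^\xi\in X^r$ such that
\[
O_\xi=\{f:|f_i(z^\xi_j)-f^\xi_i(z^\xi_j)|<2\varepsilon
\text{ for all } i<n,\ j<r\},
\]
and that $|f^\xi_i(z^\xi_j)-f^\eta_i(z^\eta_j)|<\varepsilon$ for all
$\xi,\eta,i,j$. The set
\[
V_\xi=\{z\in X^r:|f^\xi_i(z_j)-f^\xi_i(z^\xi_j)|<\varepsilon
\text{ for all } i<n,\ j<r\}
\]
is a neighborhood of $z^\xi$. Since $\R(X^{n+r})=\omega$, there are
$\xi\ne\eta$ with $\langle x^\xi,z^\xi\rangle\in W_\eta\times V_\eta$ and
$\langle x^\eta,z^\eta\rangle\in W_\xi\times V_\xi$. The triangle
inequality gives $f^\eta\in O_\xi$ and $f^\xi\in O_\eta$. So the given
neighborhoods do not witness weak separation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lcs}]
Let $X$ be an $\R$-example and put $L=C_p(X)$. Then $\R(L^\omega)=\omega$
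by Theorem \ref{tm:cp}. Every Tychonov space satisfies
$\nw(C_p(X))=\nw(X)$ by \cite[Theorem I.1.3]{Ar92}, so $\nw(L)>\omega$.
\end{proof}

Every $\R$-example is Hausdorff and hereditarily Lindel\"of, so its net
weight is at most $2^\omega$. We do not know whether this bound can always
be attained.

\begin{problem}
Is there, in ZFC, a regular space $X$ with $\R(X^\omega)=\omega$ and
$\nw(X)=2^\omega$?
\end{problem}

\end{document}
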